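\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tet}{\operatorname{Tet}}

\begin{document}
\title{Slopes for pretzel knots from a hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and van der Veen that the Slope Conjecture and the Strong Slope Conjecture hold for a family of odd 3-string pretzel knots. A single inequality finds the degree of the colored Jones polynomial. The matching surface is built by hand from spanning disks of an unknot, and it is essential because its complement consists of an $I$-bundle and two solid tori. The Hatcher--Oertel algorithm is not used.
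\end{abstract}
\maketitle

\section{Introduction}

The colored Jones polynomials are computed from a knot diagram, yet their degrees appear to detect surfaces in the knot exterior. Garoufalidis \cite{Gar} conjectured that the quadratic growth of the degree is a boundary slope. Kalfagianni and Tran \cite{KT} added that the linear growth records an Euler characteristic. For adequate knots the surfaces can be read off from a diagram \cite{FKP,KT}. Pretzel knots with one negative twist region are harder, as their slopes need not be integers.

Lee and van der Veen \cite{LV} proved both conjectures for a family of such knots with three strings. Their theorem was extended to Montesinos knots by Leng, Yang and Liu \cite{LYL} and by Garoufalidis, Lee and van der Veen \cite{GLV}; another derivation of the degree is in \cite{LV2}. To find the degree, these papers use either a case analysis of a piecewise quadratic function or an expansion in the Temperley--Lieb algebra followed by integer programming. To find the surface, \cite{LV,LYL,GLV} rely on the edgepath systems of Hatcher and Oertel \cite{HO} and on their incompressibility theorems.

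In this paper the first step is reduced to one inequality. The second is replaced by an explicit construction and an outermost arc argument. Apart from textbook 3-manifold topology, we quote only the basic evaluations of skein theory.

\subsection{The Slope Conjectures}

Let $K\subset S^3$ be a knot with exterior $E$, meridian $\mu$ and longitude $\lambda$.

\begin{defn}
A properly embedded orientable surface in $E$ is \emph{essential} if it is incompressible, boundary-incompressible, and has no boundary-parallel component. A surface $S$ whose boundary consists of curves of class $p\mu+q\lambda$, with $q>0$, has \emph{slope} $p/q$. Its \emph{number of sheets} is $\#S=q\,|\partial S|$.
\end{defn}

Put $[n]=(v^{2n}-v^{-2n})/(v^2-v^{-2})$, where $v=A^{-1}$ and $A$ is the variable of the Kauffman bracket. We normalize the colored Jones polynomial $J_K(n)$ to be $[n]$ on the unknot, and write $d_+$ for the degree in $v$ of a rational function. By \cite{Gar2}, for large $n$ we have $d_+J_K(n)=a_nn^2+2b_nn+c_n$ with periodic coefficients.

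\begin{conj}\label{conj}
For each $n$ there is an essential surface $S\subset E$ such that
\begin{enumerate}
\item[a.] (Slope Conjecture \cite{Gar}) the slope of $S$ is $a_n$;
\item[b.] (Strong Slope Conjecture \cite{KT}, in the form of \cite{LV}) $\chi(S)/\#S=b_n$.
\end{enumerate}
\end{conj}

\subsection{Main results}

Let $K=P(r,s,t)$ be the pretzel knot whose three vertical twist regions have $r$, $s$ and $t$ right-handed half twists. It is written $P(\frac1r,\frac1s,\frac1t)$ in \cite{LV}. Throughout, $r<-1<1<s,t$ are odd, and
\[
h=\frac{(s-1)(t-1)}{s+t-2},\qquad \sigma=2(|r|-1-h).
\]

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds for $P(r,s,t)$ for all odd $r<-1<1<s,t$.
\end{thm}

The main theorem of \cite{LV} consists of the cases $2|r|<s,t$ (where $\sigma<0$) and $|r|>\min(s,t)$ (where $\sigma>0$). The remaining cases are also known, by \cite[Theorem 1.2]{GLV}; here they need no extra work. Theorem \ref{thm:main} is immediate from the next two statements.

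\begin{thm}\label{thm:degree}
For large $n$ the following hold.
\begin{enumerate}
\item If $\sigma\le0$, then $d_+J_K(n)=-2n+\mathrm{const}$.
\item If $\sigma>0$, and $\delta(n)$ is the distance from $\frac{(t-1)n}{s+t-2}$ to $\Z+\frac12$, then
\[
d_+J_K(n)=\sigma n^2+2(2+r)n+\tfrac{s+t-6}{2}-2(s+t-2)\,\delta(n)^2 .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:surface}
The exterior of $K$ contains a connected essential surface
\begin{enumerate}
\item with slope $0$ and $\chi/\#=-1$;
\item with slope $\sigma$ and $\chi/\#=2+r$, provided $\sigma>0$.
\end{enumerate}
\end{thm}

\begin{eg}
For $P(-5,5,3)$ we have $\sigma=16/3$. The formula in Theorem \ref{thm:degree} takes the values $0,10,28,62$ at $n=1,2,3,4$, as in the table of \cite{LV}. The surface of Section \ref{sec:surface} is made from $6$ disks by inserting $24$ saddles. It has $\chi=-18$ and boundary class $32\mu+6\lambda$.
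\end{eg}

Several ingredients have earlier sources. The state sum is the one used in \cite{LV}. Formula \eqref{eq:exact} is a case of the exponent that Frohman and Kania-Bartoszynska found for the unitary $6j$-symbol \cite[Proposition 6]{FK}. The separation of variables among the dominant terms, and the idea of reading colors as weights of curve systems, appear in \cite{GLV}. Building a surface from arcs and saddles goes back to Hatcher and Thurston \cite{HT}. Its complement is a book of $I$-bundles in the sense of Culler and Shalen \cite{CS}, and Lemma \ref{lem:essential} is an elementary instance of the principle of Floyd and Oertel \cite{FO}. All of these ingredients are proved below in the form needed. What we add is the hexagon model of the surface, in which these ideas give a direct proof.

Section \ref{sec:jones} proves Theorem \ref{thm:degree}. Section \ref{sec:surface} constructs the surface, Section \ref{sec:proof} proves Theorem \ref{thm:surface}, and Section \ref{sec:further} contains closing remarks.

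\section{Colored Jones polynomial}\label{sec:jones}

\subsection{The state sum}

The knot $K$ bounds a genus one Seifert surface made of two disks and three twisted bands. Frame $K$ by this surface and color it by $n$. Its bracket is then $(-1)^nJ_K(n+1)$. We use the following standard facts \cite{KL,MV}, with $[x]!=[1][2]\cdots[x]$.

The theta graph with admissible colors $a,b,c$ has value
\[
\theta(a,b,c)=(-1)^{\frac{a+b+c}2}\,\frac{[\frac{a+b+c}2+1]!\,V(a,b,c)}{[a]![b]![c]!},
\qquad
V(a,b,c)=[\tfrac{b+c-a}2]!\,[\tfrac{c+a-b}2]!\,[\tfrac{a+b-c}2]! .
\]
The two strands bounding a band can be fused into one edge of color $2x$, where $0\le x\le n$, with coefficient $[2x+1]/\theta(n,n,2x)$. A right-handed half twist of the band then acts by $\mu_x=(-1)^xv^{-2x(x+1)}$.

Fusing the three bands to colors $2i,2j,2k$ leaves a planar prism graph. It vanishes unless $i,j,k$ satisfy the triangle inequalities, and then it equals $\Tet^2/\theta(2i,2j,2k)$. Here $\Tet$ is the tetrahedron with colors $2i,2j,2k$ at one vertex and $n$ on the other edges. Its value is the product of $V$ over the four vertices, divided by the product of $[\text{color}]!$ over the six edges, times
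\[
Z=\sum_{z=\max A_p}^{\min B_q}\frac{(-1)^z[z+1]!}{\prod_p[z-A_p]!\,\prod_q[B_q-z]!},
\qquad
\begin{aligned}
(A_p)&=(n+i,\ n+j,\ n+k,\ i+j+k),\\
(B_q)&=(n+j+k,\ n+k+i,\ n+i+j).
\end{aligned}
\]
The edge factorials cancel between $\Tet^2$ and the four thetas, whose signs multiply to $(-1)^n$. Hence
\begin{equation}\label{eq:sum}
J_K(n+1)=\sum_{i,j,k}\mu_i^r\mu_j^s\mu_k^t\,w(i,j,k),
\end{equation}
summed over $0\le i,j,k\le n$ satisfying the triangle inequalities, where
\[
w(i,j,k)=Z^2\,\frac{V(2i,2j,2k)}{[i+j+k+1]!}\prod_{x=i,j,k}\frac{[2x+1]\,[x]!^2\,[n-x]!}{[n+x+1]!}.
\]

\subsection{The degree of the colored Jones polynomial}

\begin{lem}\label{lem:bound}
The leading coefficient of $w(i,j,k)$ is $1$, and
\[
d_+w(i,j,k)\le 2j(j+1)+2k(k+1)-2i(i+1)+4(j+k)-2n,
\]
with equality if $i=j+k$.
\end{lem}

\begin{proof}
Suppose first that $i\ge j,k$. We have $d_+[x]=2(x-1)$ and $\sum A_p=\sum B_q$. So the ratio of the terms $z+1$ and $z$ of $Z$ has degree $4(\sum B_q-3z-1)$, which is positive because every $B_q\ge z+1$. Thus the last term $z=n+j+k$ dominates, and $w$ has the same leading term as $[2i+1][2j+1][2k+1]$ times
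\[
\frac{[i+j-k]!\,[i+k-j]!\,[i]!^2\,[n-j]!\,[n-k]!\,[n+j+k+1]!^2}
{[j+k-i]!\,[i+j+k+1]!\,[i-j]!^2\,[i-k]!^2\,[n-i]!\,[n+i+1]!\,[n+j+1]!\,[n+k+1]!}.
\]
The leading coefficient is $1$. Use $d_+[x]!=x^2-x$ and $d_+[x+1]!=x^2+x$ to find the degree of the fraction. The squares add up to $2(j-k)^2-2(i-j)^2-2(i-k)^2=-4(i-j)(i-k)$, and the linear terms to $-4i-2n$. Therefore
\begin{equation}\label{eq:exact}
d_+w=4(j+k)-2n-4(i-j)(i-k).
\end{equation}
This is the stated bound minus $2l(l+1)$, where $l=j+k-i\ge0$.

Now suppose $i<\max(j,k)$. As $w$ is symmetric, its leading coefficient is still $1$, and \eqref{eq:exact} with the variables permuted gives $d_+w\le4(j+k)-2n$. This is below the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Lemma \ref{lem:bound}, the $(i,j,k)$ term of \eqref{eq:sum} has degree at most $G-2n$, with equality if $i=j+k$, where
\[
G=2(|r|-1)\,i(i+1)-2(s-1)\,j(j+1)-2(t-1)\,k(k+1)+4(j+k).
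\]
Since $s,t\ge3$, the function $G$ is strictly decreasing in $j$ and in $k$. So if $i<j+k$, lowering $j$ and $k$ until $j+k=i$ gives a term of larger degree. Thus all terms of top degree have $i=j+k$. Each has leading coefficient $(-1)^{ri+sj+tk}=1$, so they cannot cancel.

For $i=j+k$, put $x=i+1=(j+\frac12)+(k+\frac12)$ and complete the square:
\[
G=\sigma x^2+(6+2r)x+\tfrac{s+t-10}2-2(s+t-2)\Bigl(j+\tfrac12-\tfrac{(t-1)x}{s+t-2}\Bigr)^2 .
\]
As $0<\frac{(t-1)x}{s+t-2}<x$, the least value of the last square for $0\le j<x$ is $\delta(x)^2$. Replacing $n+1$ by $n$, we obtain
\[
d_+J_K(n)=2-2n+\max_{1\le x\le n}\Bigl(\sigma x^2+(6+2r)x+\tfrac{s+t-10}2-2(s+t-2)\delta(x)^2\Bigr).
\]
The function $\delta$ is periodic and $6+2r\le0$. So for large $n$ the maximum is constant if $\sigma\le0$, and is attained at $x=n$ if $\sigma>0$.
\end{proof}

\section{Boundary slopes of 3-string pretzel knots}\label{sec:surface}

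Assume $\sigma>0$. The dominant terms above have $j:k$ close to $(t-1):(s-1)$, so we now set
\[
j=t-1,\qquad k=s-1,\qquad m=j+k,\qquad L=jk,\qquad c=m(|r|-1)-jk .
\]
Then $L$ and $c=m\sigma/2$ are positive multiples of $4$, and
\begin{equation}\label{eq:turns}
\frac L{2j}=\frac{s-1}2,\qquad \frac L{2k}=\frac{t-1}2,\qquad \frac{L+c}{2m}=\frac{|r|-1}2 .
\end{equation}

\subsection{An unknot on a hexagonal prism}

Let $\Sigma=\R^2\cup\{\infty\}$. View $S^3$ as $\Sigma\times[0,3]$, with height $z$, capped by a ball $B^-$ below and a ball $B^+$ above. Let $H\subset\Sigma$ be the hexagon with vertices $1,\dots,6$ shown from above in Figure \ref{fig}. Round disks $D_s$, $D_r$, $D_t$ enclose the pairs $\{1,6\}$, $\{2,5\}$, $\{3,4\}$. Let $P$ be the pair of pants outside these disks. Give the edges $12,34,56$ weight $j$ and the edges $23,45,61$ weight $k$. Replace each edge by that many parallel copies, and call the resulting arc system $\Lambda$.

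\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62,vx/.style={circle,draw,fill=white,inner sep=1pt,font=\tiny}]
\foreach \x/\l in {-4/s,0/r,4/t}{
 \filldraw[fill=gray!15,draw=gray] (\x,0) circle (1.5);
 \node at (\x,-2) {$D_{\l}$};}
\draw[thick] (-4,1) rectangle (4,-1);
\foreach \x/\y/\l in {-4/1/1,0/1/2,4/1/3,4/-1/4,0/-1/5,-4/-1/6}{\node[vx] at (\x,\y) {\l};}
\node at (-2,1.45){$j$}; \node at (2,1.45){$k$}; \node at (4.4,0){$j$};
\node at (2,-1.45){$k$}; \node at (-2,-1.45){$j$}; \node at (-4.4,0){$k$};
\node at (6.4,1){$P$};
\begin{scope}[shift={(-4.4,-4.6)}]
 \draw (-3,1.2) rectangle (3,-1.2);
 \draw[very thick] (-3,1.2)--(3,-1.2) (-3,-1.2) to[bend left=55] (0,-1.2) (0,1.2) to[bend right=55] (3,1.2);
 \foreach \x/\y/\l in {-3/1.2/1,0/1.2/2,3/1.2/3,3/-1.2/4,0/-1.2/5,-3/-1.2/6}{\node[vx] at (\x,\y) {\l};}
 \node at (-1.5,-.85){\small$j$}; \node at (-2.3,.1){\small$k$};
 \node at (2.3,-.1){\small$j$}; \node at (1.5,.85){\small$k$};
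 \node at (0,-2){$\Delta^+$};
\end{scope}
\begin{scope}[shift={(4.4,-4.6)}]
 \draw (-3,1.2) rectangle (3,-1.2);
 \draw[very thick] (-3,-1.2)--(3,1.2) (-3,1.2) to[bend right=55] (0,1.2) (0,-1.2) to[bend left=55] (3,-1.2);
 \foreach \x/\y/\l in {-3/1.2/1,0/1.2/2,3/1.2/3,3/-1.2/4,0/-1.2/5,-3/-1.2/6}{\node[vx] at (\x,\y) {\l};}
 \node at (-1.5,.85){\small$j$}; \node at (-2.3,-.1){\small$k$};
 \node at (2.3,.1){\small$j$}; \node at (1.5,-.85){\small$k$};
 \node at (0,-2){$\Delta^-$};
\end{scope}
\end{tikzpicture}
\caption{The weighted hexagon $H$, drawn as the rectangle with vertices $1=(-4,1)$, $2=(0,1)$, $3=(4,1)$, $4=(4,-1)$, $5=(0,-1)$, $6=(-4,-1)$. Below are its two caps with their chords.}\label{fig}
\end{figure}

Close up $H\times[0,3]$ to a sphere with disks $\Delta^\pm\subset B^\pm$. Draw disjoint chords $56,23,14$ in $\Delta^+$ and $12,45,36$ in $\Delta^-$. They cut each cap into two bigons and two quadrilaterals. Together with the six vertical edges, the chords form one simple closed curve $O$, which runs up over the odd vertices and down over the even ones.

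The curve $O$ divides the sphere into two disks. One contains the walls of weight $j$, the other the walls of weight $k$. Let $S_0$ consist of $j$ parallel copies of the first disk and $k$ of the second. This surface in the exterior of $O$ has $m$ sheets, slope $0$ and $\chi=m$, and it meets every level in $\Lambda$.

\subsection{Twisting the unknot}

Since we work in knot exteriors, remove small disks around the six vertices. Call a region cut out by arcs a \emph{strip}, \emph{triangle} or \emph{square} if it has two, three or four sides on the arcs. The boundary segments between these sides are its \emph{corners}. Then $\Lambda$ cuts each of $D_s$ and $D_t$ into strips and two triangles, one inside $H$ and one outside. It cuts each of $P$ and $D_r$ into strips and one square. The square of $P$ lies outside $H$, and that of $D_r$ lies inside.

Orient the arcs in $P$ towards $D_r$, and the arcs in $D_r$ away from the vertices. Choose Morse functions
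\[
\varphi\colon P\to\R/\Z,\qquad \psi\colon D_r\to\R/\Z
\]
that vanish exactly on $\Lambda$ and increase to the left of each arc, with no critical points except one saddle in each square. In both squares the function rises from $0$ on the sides $12$ and $45$ to $1$ on the sides $23$ and $56$.

Measured counterclockwise, $\varphi$ has degree $2j$ on $\partial D_s$ and $2k$ on $\partial D_t$. Likewise $\psi$ has degree $2m$ on $\partial D_r$ and degree $m$ around each of the vertices $2$ and $5$. After an isotopy we may assume that the functions are linear in the angle on these circles, and that $\varphi=-\psi$ on $\partial D_r$.

Choose increasing diffeomorphisms $a\colon[0,3]\to[0,L]$ and $b\colon[0,3]\to[0,c]$ with $a(1)=b(1)=1$, $a(2)=L-1$ and $b(2)=c-1$. At height $z$, rotate $D_s$, $D_t$, $D_r$ counterclockwise through
\[
\frac{a(z)}{2j},\qquad \frac{a(z)}{2k},\qquad -\frac{a(z)+b(z)}{2m}
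\]
turns. The moving vertices and the six chords form a knot. Define a surface $S$ in its exterior by letting $S=S_0$ in $B^\pm$ and taking at height $z$:
\begin{itemize}
\item in $D_s$ and $D_t$, the rotated arcs of $\Lambda$;
\item in $P$, the level set $\varphi=a(z)$;
\item in $D_r$, the rotated level set $\psi=b(z)$.
\end{itemize}
These pieces fit together. Seen from either side, the endpoints on $\partial D_s$, $\partial D_t$, $\partial D_r$ have moved through $a/2j$, $a/2k$, $-a/2m$ turns. By \eqref{eq:turns} each disk makes a whole number of turns in total, so at $z=3$ we are back at $\Lambda$.

\subsection{Computing the boundary slope and the Euler characteristic}

\begin{lem}\label{lem:count}
The knot just constructed is $P(r,s,t)$. The surface $S$ has $m$ sheets, slope $\sigma$, and Euler characteristic $m(2+r)$.
\end{lem}

\begin{proof}
Push the short chords onto the edges of $H$ and the long chords onto arcs through $\infty$. Let each disk continue its rotation for a quarter turn above $z=3$ and a quarter turn below $z=0$, dragging the chords along. The vertices now lie on the horizontal axis, in the order $1,6,5,2,3,4$ at the top and $6,1,2,5,4,3$ at the bottom. The chords have become the segments of this axis joining neighboring disks. By \eqref{eq:turns} the disks make $s/2$, $r/2$ and $t/2$ right-handed turns. This is the standard picture of $P(r,s,t)$.

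The surface $S$ has $L$ saddles in $P\times[0,3]$ and $c$ saddles in $D_r\times[0,3]$. Hence $\chi(S)=\chi(S_0)-L-c=m(2+r)$.

The knot arises from $O$ by full twists about three circles, each having linking number zero with $O$. So the framing of $S_0$, carried along by the rotations, is still the zero framing. Relative to it, $\partial S$ turns only around the strands $2$ and $5$. Along each of these, its $m$ arcs make $c/m$ right-handed turns. Thus $\partial S$ has class $2c\mu+m\lambda$, and its slope is $2c/m=\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:surface}}\label{sec:proof}

By Theorem \ref{thm:degree} the knot $K$ is nontrivial. Its genus one Seifert surface therefore has minimal genus and is essential. This proves part (1).

For part (2), let $M$ be the result of cutting $E$ along the surface $S$ of Section \ref{sec:surface}.

\begin{lem}\label{lem:book}
There are four disjoint strips in $M$, with sides on $S$ and corners on $\partial E$, that cut $M$ into an $I$-bundle $N$ and two solid tori $T_1,T_2$ such that:
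\begin{enumerate}
\item $N\cap S$ is the $\partial I$-bundle, and the strips are unions of fibers;
\item each $T_i$ is a bundle of triangles over the circle, whose sides sweep out $T_i\cap S$ and whose corners sweep out the rest of $\partial T_i$;
\item the monodromy of $T_i$ permutes the three sides cyclically.
\end{enumerate}
\end{lem}

\begin{proof}
In $B^+$, the manifold $M$ consists of layers between parallel sheets and of two balls, one on each side of $\Delta^+$. These balls meet the level $z=3$ in two hexagonal regions, the inside and the outside of $H$.

Follow either region down to $z=2$. On the way there is one saddle in $P$ and one in $D_r$. Since $a$ and $b$ are decreasing, the saddle whose square lies in our region joins its sides $23$ and $56$. The other saddle does not affect our region, as $j,k\ge2$. So the region splits into two triangles, with corners at the strands $6,1,2$ and $3,4,5$.

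The component of $M$ above height $2$ that we have followed is therefore a \emph{prism}, a triangle times an interval, with these two triangles as its ends. Its three corners run along $K$ over the chords $65$, $14$, $23$. Its three faces on $S$ are the downward extensions of the two quadrilaterals and of the two bigons, the latter joined by the saddle. Each end is a triangle of $D_s$ or $D_t$, prolonged by a strip across $P$ and $D_r$.

In the same way, the saddles between $z=0$ and $z=1$ join the sides $12$ and $45$. This gives two prisms below height $1$, with ends $5,6,1$ and $2,3,4$ and with corners along the chords $54$, $63$, $12$.

For each of the two sides of $H$, connect the upper prism to the lower one by the rotating triangles in $D_s\times[1,2]$ and $D_t\times[1,2]$. This gives the solid tori $T_1$ and $T_2$. Write $*$ for the corner of a triangle that lies on $\partial D_s$ or $\partial D_t$. The upper prism matches the corners $(6,1,*)$ in $D_s$ with $(*,4,3)$ in $D_t$, and the lower prism matches them with $(3,*,4)$. So the monodromy is a $3$-cycle.

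The frontier of $T_1\cup T_2$ consists of four strips, one for each triangle of $D_s$ and $D_t$. Each starts on $\partial E$ at height $2$, crosses $D_r$ and $P$, follows the corner $*$ down to height $1$, and returns across $P$ and $D_r$ to $\partial E$.

Let $N$ be the rest of $M$. In $B^\pm$ it consists of layers between parallel sheets. In $D_s\times[0,3]$ and $D_t\times[0,3]$ it consists of rotating strips. These parts are products. On the part of $N$ in $P\times[0,3]$, the function $a(z)-\varphi$ lifts to a submersion to $[0,1]$ that takes the values $0$ and $1$ exactly on $S$. It remains a submersion on every face and edge not contained in $S$, since the squares at heights $0$ and $3$ belong to the prisms. By Ehresmann's theorem this part is also a product, with all those faces vertical. The function $b(z)-\psi$ does the same for $D_r\times[0,3]$. These products are glued along vertical faces, so $N$ is an $I$-bundle.
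\end{proof}

Now replace $S$ by the frontier of a regular neighborhood of $S$. This makes $S$ orientable and preserves its slope and the ratio $\chi/\#$. Lemma \ref{lem:book} stays true, with the neighborhood added to $N$.

\begin{lem}\label{lem:essential}
The surface $S$ is essential.
\end{lem}

\begin{proof}
Call a fiber of $N$, or a corner of a triangle of $T_i$, a \emph{rung}. The universal cover of a component of $N$ is a simply connected surface times $I$, and that of $T_i$ is a triangle times $\R$. In these covers $S$ lifts to simply connected components, and each rung joins two different ones. So in every piece $X$ of the decomposition:
\begin{enumerate}
\item[(i)] $S\cap X$ is $\pi_1$-injective;
\item[(ii)] no rung is homotopic into $S\cap X$ with its endpoints fixed.
\end{enumerate}

Suppose $D\subset M$ is either a compressing disk, or a disk bounded by an arc in $S$ and a rung in $\partial E$ disjoint from the four strips. Choose $D$ to meet the strips in as few components as possible. Surgery on an innermost circle, or on an outermost arc with both ends on one side of a strip, would give another such disk with fewer intersections. So every intersection is an arc joining the two sides of a strip, and is parallel to a rung.

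If there are any intersections, some outermost one in $D$ cuts off a disk that misses $\partial E$, contradicting (ii). If there are none, $D$ lies in one piece, contradicting (i) or (ii). So no such $D$ exists, and in particular $S$ is incompressible.

A boundary-compressing disk meets an annulus of $\partial E\setminus S$ in an arc. If this arc is inessential in the annulus, pushing it into $S$ yields a compressing disk. If it is essential, it can be isotoped to a rung. Both cases have been excluded. Finally, there is no boundary-parallel annulus, because an innermost one would give a boundary-compression.
\end{proof}

It remains to pass to one component. Each $T_i\cap S$ is connected, by Lemma \ref{lem:book}(3). If a component of $N$ is attached to $T_i$ along a strip, each component of its $\partial I$-bundle meets that strip. So a component of $M$ containing some $T_i$ meets only one component of $S$. Every other component of $M$ is an $I$-bundle. Since $E$ is connected, all components of $S$ are therefore parallel. By Lemmas \ref{lem:count} and \ref{lem:essential}, any one of them is essential, with slope $\sigma$ and $\chi/\#=2+r$. This proves Theorem \ref{thm:surface}, and with it Theorem \ref{thm:main}. \qed

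\section{Further directions}\label{sec:further}

The surface of Section \ref{sec:surface} meets the circles $\partial D_r$, $\partial D_s$, $\partial D_t$ in $2(j+k)$, $2j$, $2k$ points. These are the colors of a dominant term of \eqref{eq:sum} at $n=j+k$. Both halves of the proof also separate one crossing from each twist region: Lemma \ref{lem:bound} is a bound on the terms for the unknot $P(-1,1,1)$, and this unknot is the curve $O$. It would be interesting to derive the inequality directly from the disks bounded by $O$, and to find a similar model for more strings. Even twist parameters will need a further idea, since the dominant terms can then cancel \cite{LV2}.

\begin{thebibliography}{GLV}

\bibitem[CS]{CS} M. Culler and P. B. Shalen, \emph{Volumes of hyperbolic Haken manifolds, I}, Invent. Math. \textbf{118} (1994), 285--329.

\bibitem[FO]{FO} W. Floyd and U. Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology \textbf{23} (1984), 117--125.

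\bibitem[FK]{FK} C. Frohman and J. Kania-Bartoszynska, \emph{The quantum content of the normal surfaces in a three-manifold}, arXiv:math/0310273.

\bibitem[FKP]{FKP} D. Futer, E. Kalfagianni and J. S. Purcell, \emph{Slopes and colored Jones polynomials of adequate knots}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1889--1896.

\bibitem[Ga1]{Gar} S. Garoufalidis, \emph{The Jones slopes of a knot}, Quantum Topol. \textbf{2} (2011), 43--69.

\bibitem[Ga2]{Gar2} S. Garoufalidis, \emph{The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper 4.

\bibitem[GLV]{GLV} S. Garoufalidis, C. R. S. Lee and R. van der Veen, \emph{The slope conjecture for Montesinos knots}, arXiv:1807.00957.

\bibitem[HO]{HO} A. Hatcher and U. Oertel, \emph{Boundary slopes for Montesinos knots}, Topology \textbf{28} (1989), 453--480.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

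\bibitem[KT]{KT} E. Kalfagianni and A. T. Tran, \emph{Knot cabling and the degree of the colored Jones polynomial}, New York J. Math. \textbf{21} (2015), 905--941.

\bibitem[KL]{KL} L. H. Kauffman and S. L. Lins, \emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds}, Ann. of Math. Studies 134, Princeton University Press, 1994.

\bibitem[LV1]{LV} C. R. S. Lee and R. van der Veen, \emph{Slopes for pretzel knots}, arXiv:1602.04546.

\bibitem[LV2]{LV2} C. R. S. Lee and R. van der Veen, \emph{Cancellations in the degree of the colored Jones polynomial}, arXiv:2006.01303.

\bibitem[LYL]{LYL} X. Leng, Z. Yang and X. Liu, \emph{The slope conjecture for 3-string Montesinos knots}, arXiv:1804.05224.

\bibitem[MV]{MV} G. Masbaum and P. Vogel, \emph{3-valent graphs and the Kauffman bracket}, Pacific J. Math. \textbf{164} (1994), 361--381.

\end{thebibliography}
\end{document}
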